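\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\IQ}{\mathsf{IQ}}
\newcommand{\quot}{\mathsf{Quot}}
\newcommand{\sHom}{\mathit{Hom}}
\newcommand{\rHom}{\mathit{RHom}}
\newcommand{\Rpi}{\mathbf{R}\pi_*}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\vd}{\mathrm{vd}}
\newcommand{\nbun}{\mathcal{N}^{\mathrm{vir}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\Res}{Res}

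\begin{document}

\title[The virtual class of isotropic Quot schemes]{An elementary construction of the virtual class of isotropic Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinha proved that the Quot scheme of isotropic subsheaves of a symplectic or orthogonal bundle on a curve carries a perfect obstruction theory. We give a short proof of this theorem for all bundles, ranks, degrees and genera. It uses only the basic properties of Quot schemes, together with cohomology and base change. We also derive his two rank $2$ Vafa--Intriligator formulas, in all degrees, from a single localization calculation.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$. Consider a vector bundle $V$ and a line bundle $L$ on $C$, with a non-degenerate form
\[\sigma:V\otimes V\to L\]
which is either symplectic or symmetric. Write $\quot_d(V)$ for the Quot scheme of subsheaves $S\subset V$ of rank $r$ and degree $-d$. The condition that $\sigma$ vanish on $S$ defines a closed subscheme $\IQ_d\subset\quot_d(V)$, the isotropic Quot scheme. For trivial $V$ and $L$, it compactifies the space of maps from $C$ to a symplectic or orthogonal Grassmannian.

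Marian and Oprea \cite{MO} constructed a virtual class on the ordinary Quot scheme and used it to prove the Vafa--Intriligator formula. The isotropic theory is due to Sinha \cite{Sin}. The two theorems below are his, and the contribution of this note lies in their proofs.

\subsection{The Virtual Fundamental Class}
Let $0\to\cS\to V\to\cQ\to0$ be the universal sequence on $C\times\IQ_d$. We suppress pullbacks from $C$, and write $\pi$ for any projection $C\times T\to T$. Put
\[
\cB=\begin{cases}
\sHom(\wedge^2\cS,L)&\text{if $\sigma$ is symplectic,}\\
\sHom(\mathrm{Sym}^2\cS,L)&\text{if $\sigma$ is symmetric.}
\end{cases}
\]
Our main purpose is to prove the following result.

\begin{theorem}[{\cite[Theorem 1.1]{Sin}}]\label{thm:POT}
Let $J^\bullet=[\rHom(\cS,\cQ)\xrightarrow{d\sigma}\cB]$, placed in degrees $0$ and $1$. For all $V,L,\sigma,r,d$ and $g$, the scheme $\IQ_d$ has a $2$-term perfect obstruction theory
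\[(\Rpi J^\bullet)^\vee\to\tau_{[-1,0]}\mathbb{L}_{\IQ_d},\]
and therefore a virtual fundamental class $[\IQ_d]^{\vir}$.
\end{theorem}

The proof in \cite{Sin} works with two Artin stacks: that of vector bundles, and that of vector bundles with a form. Grothendieck duality and the obstruction theory of abelian cones yield two relative obstruction theories. These are combined through a morphism of distinguished triangles, and the result is then converted to an absolute theory. For trivial $V$ and $L$ one may instead invoke the theory of quasimaps \cite{CKM}. More general frameworks are provided by moduli of sections of stacks \cite{We} and their derived versions \cite{KMMP}. All of these routes depend on cotangent complexes of Artin or derived stacks.

We write down the obstruction theory directly, as a map of two-term complexes of sheaves on $\IQ_d$. No stacks, duality theorems or previously constructed obstruction theories are used. For a large divisor $D$, the scheme $\IQ_d$ lies in a smooth open subset $M$ of $\quot_d(V(D))$; let $I$ be its ideal. We define a vector bundle $E$ on $\IQ_d$ with $\Rpi J^\bullet\cong[T_M|_{\IQ_d}\to E]$. A single formula, \eqref{eq:ob} below, then gives the required surjection $E^\vee\to I/I^2$.

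The closest earlier argument is Gillam's treatment of the ordinary Quot scheme \cite[Section 2.3]{Gi}, which follows \cite{MO}. We take the twist by $D$ from there. In that setting the Quot scheme is the zero locus of a section of a bundle of the expected rank on $M$. For $\IQ_d$ the evident equations are redundant, since the form has no poles on $S$ once $S\to V(D)$ has none. The point added here is that equations are needed only modulo $I^2$, where the redundancy is removed by the sheaf $\cK$ of \eqref{eq:K}. As in \cite{Sin}, the theory has two terms because $d\sigma$ is generically surjective.

\subsection{Virtual Invariants}
Now take $r=2$, $d\ge0$, $L=\cO$ and $V=\mathbb{C}^N\otimes\cO$, with $N\ge4$ even. Set $\nu=0$ if $\sigma$ is symplectic and $\nu=1$ if $\sigma$ is symmetric, and write
\[N=2n+2\nu,\qquad \bar g=g-1,\qquad T_{d,g}=\sum_{i=0}^d\binom gi(-2n)^{-i}.\]
By Riemann--Roch, the virtual dimension is $\vd=(2n-1)d-(4n-5+2\nu)\bar g$. Let $a_1,a_2$ be the Chern classes of the restriction of $\cS^\vee$ to $\{\mathrm{pt}\}\times\IQ_d$.

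\begin{theorem}[{\cite[Theorems 1.3 and 1.6]{Sin}}]\label{thm:VI}
Let $m_1,m_2\ge0$ satisfy $m_1+2m_2=\vd$. Then $\int_{[\IQ_d]^{\vir}}a_1^{m_1}a_2^{m_2}$ equals
\[
c\,n\,T_{d,g}\Bigg(\sum_{\zeta}(1+\zeta)^{m_1+d}\zeta^{m_2}
\bigg(\frac{4n^2\zeta^{\nu-1}}{(1+\zeta)(1-\zeta)^2}\bigg)^{\bar g}
+4\nu(-4n)^{\bar g}\,\delta_{m_2,0}\Bigg),
\]
where $c=(-1)^{d+\bar g}4^{\nu(d-\bar g)}$ and $\zeta$ runs over the $2n$-th roots of unity other than $\pm1$.
\end{theorem}

For $\sigma$ symplectic and $d>2g-2$, a short proof was found by Marian and Sinha \cite{MS}, using the evaluations on $\quot_d(V)$ in \cite{MO}. We treat both forms and all degrees together. We keep the strategy of \cite{MO,Sin}: localization, Lagrange inversion, and roots of unity as weights. The binomial sums of \cite{Sin} are replaced by a known determinant identity \cite[Appendix C]{BFK}; see \cite{OSX} for related calculations on hyperquot schemes. In the symmetric case, \cite{Sin} sets two weights equal to zero, which creates fixed loci with a non-standard virtual class. We avoid these loci by letting the two weights tend to zero after the summation.

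\subsection{Plan of the paper}
Section \ref{sec:POT} contains the whole proof of Theorem \ref{thm:POT}. The remaining sections serve only for Theorem \ref{thm:VI}. Section \ref{sec:loc} sets up the localization, Section \ref{sec:sym} evaluates the fixed locus contributions, and Section \ref{sec:a} specializes the weights. The other results of \cite{Sin}, such as those on $f$-classes and Gromov--Ruan--Witten invariants, are not revisited.

\section{Virtual Fundamental Class}\label{sec:POT}

Write $X=\IQ_d$, and let $f:\cS\to V$ be the universal inclusion. For sheaves $\cF$ on $C\times T$ and $G$ on $T$, we abbreviate $\cF\otimes\pi^*G$ to $\cF\otimes G$.

\subsection{Background}
If $X$ is closed in a smooth scheme $M$, with ideal $I$, then
\[\tau_{[-1,0]}\mathbb{L}_X=[I/I^2\xrightarrow{\mathrm{d}}\Omega_M|_X].\]
A $2$-term perfect obstruction theory is a morphism to this complex, from a complex of vector bundles in degrees $-1$ and $0$, which is bijective on $h^0$ and surjective on $h^{-1}$. It determines a virtual class \cite{BF}. We need two textbook facts.

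\begin{itemize}
\item[(A)] \emph{Cohomology and base change} \cite[III.12]{Ha}. Let $\cF$ be coherent on $C\times T$ and flat over $T$, with $H^1(\cF_t)=0$ for all closed $t\in T$. Then $\Rpi\cF=\pi_*\cF$ is locally free, and $\pi_*(\cF\otimes G)=\pi_*\cF\otimes G$ for all coherent $G$.

\item[(B)] \emph{Quot schemes} \cite[Section 2.2]{HL}. For a vector bundle $W$ on $C$, the scheme $\quot_d(W)$ is projective. Its $T$-points are the fiberwise injective maps $j:S\to W$, up to isomorphism, with $S$ locally free on $C\times T$ of the given rank and degree. Extensions of such a point to $T[\varepsilon]=T\times\Spec\mathbb{C}[\varepsilon]/(\varepsilon^2)$ correspond to elements $v\in\Hom(S,W/S)$. The extension is locally $j+\varepsilon\tilde v$, where $\tilde v:S\to W$ is a local lift of $v$. The Quot scheme is smooth at every closed point where $H^1(\sHom(S,W/S))=0$.
\end{itemize}

\subsection{The complex $J^\bullet$}
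Since $\cS$ is locally free, $\rHom(\cS,\cQ)=\sHom(\cS,\cQ)$. For local maps $u,u':\cS\to V$, let $\sigma(u,u')$ denote the bilinear form $\sigma\circ(u\otimes u')$ on $\cS$. Define
\[d\sigma:\sHom(\cS,V)\to\cB,\qquad d\sigma(u)=\sigma(u,f)+\sigma(f,u).\]
As $\sigma(f,f)=0$, this map kills $\sHom(\cS,\cS)$. The induced map on $\sHom(\cS,\cQ)$ is the differential of $J^\bullet$.

\begin{lem}[{cf.\ \cite[Lemma 2.10]{Sin}}]\label{lem:surj}
On each fiber of $\pi$, the cokernel of $d\sigma$ has finite support.
\end{lem}
\begin{proof}
Outside finitely many points, $S$ is a subbundle of $V$, so $\sigma$ induces a surjection $V\to\sHom(S,L)$. There, every bilinear form $b$ on $S$ is locally equal to some $\sigma(u,f)$. If $b$ has the same symmetry as $\sigma$, then $d\sigma(u)=2b$.
\end{proof}

\subsection{A resolution by vector bundles}
By relative Serre vanishing, we can choose an effective divisor $D$ on $C$ such that $W=V(D)$ satisfies $H^1(\sHom(S,W))=0$ for all closed points $S$ of $X$. Since $C$ is a curve, it follows that
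\begin{equation}\label{eq:vanishing}
H^1(\sHom(S,W/S))=0.
\end{equation}
Let $M\subset\quot_d(W)$ be the open set where \eqref{eq:vanishing} holds. The scheme $X$ represents the subfunctor of $M$ consisting of the families that land in $V$ and are isotropic. Thus $X\to M$ is a proper monomorphism, that is, a closed embedding. By (A) and (B), $M$ is smooth and
\[T_M|_X=\Rpi\sHom(\cS,W/\cS).\]

On $C\times X$, define
\begin{equation}\label{eq:K}
\cK=\coker\Big(\sHom(\cS,V)\xrightarrow{\;u\,\mapsto\,(u,\,-d\sigma(u))\;}\sHom(\cS,W)\oplus\cB\Big),
\end{equation}
and write $[u,b]$ for the class of a pair. If $u$ lands in $V$, then $[u,0]=[0,d\sigma(u)]$. Hence $\kappa(u)=[u,0]$ is well defined on $\sHom(\cS,W/\cS)$, and we have a commutative diagram with exact rows
\begin{equation}\label{eq:diagram}
\begin{tikzcd}[column sep=small]
0\arrow[r]&\sHom(\cS,\cQ)\arrow[r]\arrow[d,"d\sigma"]&\sHom(\cS,W/\cS)\arrow[r]\arrow[d,"\kappa"]&\sHom(\cS,W/V)\arrow[r]\arrow[d,equal]&0\\
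0\arrow[r]&\cB\arrow[r]&\cK\arrow[r]&\sHom(\cS,W/V)\arrow[r]&0.
\end{tikzcd}
\end{equation}

\begin{lem}\label{lem:resolution}
The sheaf $\cK$ satisfies the hypotheses of \textup{(A)}. In particular, $E=\pi_*\cK$ is a vector bundle, and
\[\Rpi J^\bullet\cong[T_M|_X\xrightarrow{\kappa}E].\]
\end{lem}
\begin{proof}
The bottom row of \eqref{eq:diagram} exhibits $\cK$ as an extension of sheaves flat over $X$. On a fiber of $\pi$, the image of $\kappa$ has no $H^1$, by \eqref{eq:vanishing}. Neither does $\coker\kappa=\coker d\sigma$, by Lemma \ref{lem:surj}. So $\cK$ has no $H^1$ on the fibers. Finally, the right column of \eqref{eq:diagram} is acyclic, so the left column $J^\bullet$ is quasi-isomorphic to the middle one. Apply $\Rpi$.
\end{proof}

\subsection{The Perfect Obstruction theory}
A \emph{thickening} of an open set $U\subset X$ is a closed embedding $U\subset U'$ whose ideal $G$ is coherent and has square zero. The next lemma uses the classical method of local lifts to measure how a map from $U'$ to $M$ leaves $X$.

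\begin{lem}\label{lem:ob}
To each thickening $U'$ and each map $\gamma:U'\to M$ extending the inclusion of $U$, one can assign a section $\ob(\gamma)\in H^0(U,E\otimes G)$ with the following properties.
\begin{itemize}
\item[(i)] It is compatible with shrinking $U$, and with pullback along maps of thickenings that are the identity on $U$.
\item[(ii)] If $\ob(\gamma)=0$, then $\gamma$ factors through $X$.
\item[(iii)] If $\gamma:U[\varepsilon]\to M$ is given by a section $v$ of $T_M|_U$, then $\ob(\gamma)=\varepsilon\kappa(v)$.
\end{itemize}
\end{lem}
\begin{proof}
The map $\gamma$ is a family $f':\cS'\to W$ on $C\times U'$ extending $f$. Since $\cS'$ is locally free, $f$ also extends, locally on $C\times U'$, to a map $h:\cS'\to V$. Both $f'-h$ and $\sigma(h,h)$ vanish on $C\times U$. They are therefore local sections of $\sHom(\cS,W)\otimes G$ and $\cB\otimes G$ respectively. Set
\begin{equation}\label{eq:ob}
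\ob(\gamma)=[\,f'-h,\ \sigma(h,h)\,]\in\cK\otimes G.
\end{equation}
The other choices of $h$ are the maps $h+u$ with $u\in\sHom(\cS,V)\otimes G$. Because $G^2=0$,
\begin{equation}\label{eq:change}
\big(f'-(h+u),\ \sigma(h+u,h+u)\big)=\big(f'-h,\ \sigma(h,h)\big)-\big(u,\,-d\sigma(u)\big).
\end{equation}
Thus \eqref{eq:ob} does not depend on $h$, and defines a global section of $\cK\otimes G$. By (A), this is a section of $E\otimes G$.

Property (i) holds because a choice of $h$ pulls back to a choice of $h$. For (ii), note that the cokernel \eqref{eq:K} commutes with tensoring by $G$. So if $\ob(\gamma)=0$, there is locally a $u$ for which \eqref{eq:change} vanishes. Then $f'=h+u$ lands in $V$ and is isotropic. For (iii), write $f'=f+\varepsilon\tilde v$ locally as in (B), and take $h=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:POT}]
Let $I$ be the ideal of $X$ in $M$, and let $X'\subset M$ be the thickening defined by $I^2$. Lemma \ref{lem:ob}, applied to the inclusion $X'\to M$, gives a section of $E\otimes I/I^2$, that is, a map $\phi:E^\vee\to I/I^2$. Consider the square
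\begin{equation}\label{eq:square}
\begin{tikzcd}
E^\vee\arrow[r,"\kappa^\vee"]\arrow[d,"\phi"']&\Omega_M|_X\arrow[d,equal]\\
I/I^2\arrow[r,"\mathrm{d}"]&\Omega_M|_X.
\end{tikzcd}
\end{equation}

\emph{The square commutes.} A local section $v:\Omega_M|_U\to\cO_U$ of $T_M|_X$ corresponds to the map $U[\varepsilon]\to M$ given on functions by $a\mapsto a|_U+\varepsilon v(\mathrm{d}a)$. This map factors through $X'$, and induces $\varepsilon\,v\circ\mathrm{d}$ on $I/I^2$. By (i) and (iii), $v\circ\mathrm{d}\circ\phi=v\circ\kappa^\vee$. Since $v$ is arbitrary and $\Omega_M|_X$ is locally free, $\mathrm{d}\circ\phi=\kappa^\vee$.

\emph{The map $\phi$ is surjective.} Write its image as $I_1/I^2$, and let $X_1\subset X'$ be the thickening defined by $I_1$. By (i), the section $\ob(X_1\to M)$ is the composite $E^\vee\to I/I^2\to I/I_1$, which is zero. By (ii), $X_1\subset X$. Hence $I_1=I$.

By Lemma \ref{lem:resolution}, the square \eqref{eq:square} is a morphism $(\Rpi J^\bullet)^\vee\to\tau_{[-1,0]}\mathbb{L}_X$ whose source is a two-term complex of vector bundles. It is the identity in degree $0$ and surjective in degree $-1$. It is therefore bijective on $h^0$ and surjective on $h^{-1}$.
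\end{proof}

\begin{rem}
Concretely, $\phi$ embeds the normal cone $C_{X/M}$ in $E$, and $[X]^{\vir}$ is its intersection with the zero section. Siebert \cite{Sie} showed that any perfect obstruction theory on a projective scheme satisfies
\[[X]^{\vir}=\big\{c(T^{\vir})^{-1}\cap c_F(X)\big\}_{\vd},\]
where Fulton's class $c_F(X)$ depends only on $X$. Here $T^{\vir}=\Rpi J^\bullet$. So our virtual class is independent of $D$ and equals the one in \cite{Sin}.
\end{rem}

\begin{rem}\label{rem:equiv}
The divisor $D$ is the only choice on which \eqref{eq:square} depends. Hence the embedding $X\subset M$ and the obstruction theory are equivariant for any group of bundle automorphisms of $V$ preserving $\sigma$.
\end{rem}

\section{Symplectic and symmetric isotropic Quot schemes}\label{sec:loc}

From now on we are in the setting of Theorem \ref{thm:VI}. This section rederives the localization data of \cite[Sections 3 and 4]{Sin} for both forms at once.

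\subsection{Fixed Loci}
Let $\Lambda=-\Lambda$ be a set of $N$ nonzero integers. Choose a basis $(e_w)_{w\in\Lambda}$ of $\mathbb{C}^N$ such that $\sigma(e_w,e_{w'})\ne0$ exactly when $w'=-w$. Let $\mathbb{C}^*$ act on $e_w$ with weight $-w$; this action preserves $\sigma$. A fixed family of subsheaves is the sum of its weight spaces, so it has the form
\[\cS=\cL_1\oplus\cL_2,\qquad\cL_i\subset\cO\,e_{w_i},\qquad w_1\ne w_2.\]
It is isotropic exactly when $w_1\ne-w_2$. Call an unordered pair $\{w_1,w_2\}\subset\Lambda$ \emph{admissible} if $w_1\ne\pm w_2$, and fix an order on each such pair. The components of the fixed scheme are the products of symmetric powers
\[F=C^{[d_1]}\times C^{[d_2]},\]
one for each admissible pair and each decomposition $d=d_1+d_2$.

In $K$-theory, $T^{\vir}=\Rpi(\cS^\vee\otimes\mathbb{C}^N-\cS^\vee\otimes\cS-\cB)$. Its weight zero part on $F$ is $\sum_i\Rpi\sHom(\cL_i,\cO/\cL_i)=T_F$, so $[F]^{\vir}=[F]$. Its moving part is
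\begin{equation}\label{eq:N}
\nbun=\Rpi\Big(\sum_{i}\sum_{w\ne w_i}\cL_i^{-1}e_w-\cL_1^{-1}\cL_2-\cL_1\cL_2^{-1}-\cL_1^{-1}\cL_2^{-1}-\nu\sum_i\cL_i^{-2}\Big).
\end{equation}
By Remark \ref{rem:equiv}, the virtual localization formula \cite{GP} applies:
\begin{equation}\label{eq:GP}
\int_{[\IQ_d]^{\vir}}a_1^{m_1}a_2^{m_2}=\sum_F\int_F\frac{a_1^{m_1}a_2^{m_2}}{e_{\mathbb{C}^*}(\nbun)}.
\end{equation}
Every term has degree zero, so we set the equivariant parameter equal to $1$.

\subsection{The Euler class of the virtual normal bundle}
Let $\delta_1,\dots,\delta_{2g}$ be a symplectic basis of $H^1(C)$, with $\delta_k\delta_{k+g}=\omega$ the point class. Define classes on $F$ by
\[
c_1(\cL_i^{-1})=x_i+\sum_{k=1}^{2g}y_i^k\delta_k+d_i\omega,\qquad
\theta_{ij}=\sum_{k=1}^gy_i^ky_j^{k+g}.
\]
Put $Y_i=x_i+w_i$ and $s=Y_1+Y_2$. Equivariantly, $a_1$ and $a_2$ restrict to $s$ and $Y_1Y_2$.

Each line bundle in \eqref{eq:N} has the form $\mathcal{M}=\cL_1^{-\lambda_1}\cL_2^{-\lambda_2}$, with some weight $\mu\ne0$. Write
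\[\ell=\lambda_1x_1+\lambda_2x_2+\mu,\qquad\chi=\lambda_1d_1+\lambda_2d_2-\bar g,\qquad\theta=\sum_{i,j}\lambda_i\lambda_j\theta_{ij}.\]
The square of $\sum_{i,k}\lambda_iy_i^k\delta_k$ is $-2\theta\omega$, so Grothendieck--Riemann--Roch gives $\mathrm{ch}(\Rpi\mathcal{M})=e^{\ell}(\chi-\theta)$. Thus, after subtracting $\ell$, the Chern roots have first power sum $-\theta$ and vanishing higher power sums. Therefore
\[e_{\mathbb{C}^*}(\Rpi\mathcal{M})=\ell^{\chi}e^{-\theta/\ell}.\]

Now set
\[P(Y)=Y^{-2\nu}\prod_{w\in\Lambda}(Y-w),\qquad P_i=P(Y_i),\qquad P_i'=P'(Y_i),\]
and multiply over the terms of \eqref{eq:N}. The exponentials from $\cL_1^{-1}\cL_2$ and $\cL_1\cL_2^{-1}$ cancel, and these two terms contribute $(-1)^{d+\bar g}(Y_1-Y_2)^{-2\bar g}$. With $c$ as in Theorem \ref{thm:VI}, the result is
\begin{equation}\label{eq:integrand}
\frac{a_1^{m_1}a_2^{m_2}}{e_{\mathbb{C}^*}(\nbun)}
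=c\,\Psi\cdot\prod_{i=1}^2\Big(\frac{x_i}{P_i}\Big)^{d_i-\bar g}\cdot\exp\Big(\sum_{i,j}z_{ij}\theta_{ij}\Big),
\end{equation}
where
\[
\Psi=\frac{s^{m_1+d-\bar g}(Y_1Y_2)^{m_2+\nu\bar g}}{(Y_1-Y_2)^{2\bar g}},\qquad
z_{ii}=\frac{P_i'}{P_i}-\frac1{x_i}-\frac1s,\qquad
z_{12}=z_{21}=-\frac1s.
\]
Here $\Psi$, $x_i/P_i$ and $z_{ij}$ are all power series in $x_1,x_2$.

\section{Symmetric powers of curves}\label{sec:sym}

\subsection{Intersection theory of $F$}
We use the classical intersection numbers on $C^{[d_i]}$ \cite{Mac}. Put $\eta_i^k=y_i^ky_i^{k+g}$ for $1\le k\le g$. A monomial in $x_i$ and the $y_i^k$ integrates to zero if it contains exactly one of $y_i^k,y_i^{k+g}$ for some $k$. For $A\subset\{1,\dots,g\}$, the integral of $x_i^m\prod_{k\in A}\eta_i^k$ is $1$ if $m+|A|=d_i$, and $0$ otherwise.

\begin{lem}[{cf.\ \cite[Appendix C]{BFK}}]\label{lem:det}
For any power series $R$ and $z_{ij}$ in $x_1,x_2$,
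\[
\int_FR\,\exp\Big(\sum_{i,j}z_{ij}\theta_{ij}\Big)
=[x_1^{d_1}x_2^{d_2}]\;R\,\Delta^g,\qquad
\Delta=\det\begin{bmatrix}1+x_1z_{11}&x_1z_{12}\\x_2z_{21}&1+x_2z_{22}\end{bmatrix}.
\]
\end{lem}
\begin{proof}
The exponential is the product over $k=1,\dots,g$ of $\prod_{i,j}(1+z_{ij}y_i^ky_j^{k+g})$. The terms of the $k$-th factor that can contribute to the integral are
\[1+z_{11}\eta_1^k+z_{22}\eta_2^k+(z_{11}z_{22}-z_{12}z_{21})\eta_1^k\eta_2^k.\]
Under the integral each $\eta_i^k$ may be replaced by $x_i$, which turns this factor into $\Delta$.
\end{proof}

\subsection{Summing over $d_1+d_2=d$}
For $w\in\Lambda$, let $Y_w(q)$ be the power series determined by
\[P(Y_w(q))=q,\qquad Y_w(0)=w.\]
A dot will denote $d/dq$. For power series $Y_1,Y_2$ in $q$, with $s=Y_1+Y_2$, define
\[
\Phi(Y_1,Y_2)=s^{m_1+d}(Y_1Y_2)^{m_2}
\bigg(\frac{(Y_1Y_2)^\nu}{\dot Y_1\dot Y_2\,s\,(Y_1-Y_2)^2}\bigg)^{\bar g}
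\Big(1-\frac{q\dot s}{s}\Big)^g.
\]

\begin{prop}\label{prop:sum}
For any set $\Lambda=-\Lambda$ of $N$ nonzero complex numbers,
\[
\int_{[\IQ_d]^{\vir}}a_1^{m_1}a_2^{m_2}
=c\sum_{\{w_1,w_2\}\ \mathrm{admissible}}[q^d]\,\Phi(Y_{w_1},Y_{w_2}).
\]
\end{prop}
\begin{proof}
The right side is a rational function of the weights, regular wherever they are distinct. By Zariski density, we may assume that they are integers and use \eqref{eq:GP}. For the series $z_{ij}$ of \eqref{eq:integrand},
\[
\Delta=\frac{x_1P_1'}{P_1}\cdot\frac{x_2P_2'}{P_2}\cdot H,\qquad
H=1-\frac1s\Big(\frac{P_1}{P_1'}+\frac{P_2}{P_2'}\Big).
\]
By Lemma \ref{lem:det}, the component $F$ contributes
\[
c\Res_{x_1=x_2=0}\Psi\,(P_1'P_2')^gH^g\,\frac{dx_1\,dx_2}{P_1^{d_1+1}P_2^{d_2+1}}
=c\,[q_1^{d_1}q_2^{d_2}]\;\Psi\,(P_1'P_2')^{\bar g}H^g,
\]
where we have changed variables to $q_i=P_i$. The last series depends on $d_1,d_2$ only through $d$. Summing over $d_1+d_2=d$ therefore amounts to setting $q_1=q_2=q$ and taking the coefficient of $q^d$. After this substitution, $Y_i=Y_{w_i}(q)$, $P_i'=1/\dot Y_i$ and $H=1-q\dot s/s$, so the series becomes $\Phi$.
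\end{proof}

\section{Intersection of $a$-classes}\label{sec:a}

We now prove Theorem \ref{thm:VI}. Put
\[t=(1+q)^{1/(2n)},\qquad\Theta=(1+q)^d\Big(1-\frac{q}{2n(1+q)}\Big)^g.\]
Expanding the second factor of $\Theta$ shows that $[q^d]\,\Theta=T_{d,g}$.

Let $w_1\ne\pm w_2$ be $2n$-th roots of unity, and set $Y_i=w_it$ and $\zeta=w_2/w_1$. Then $1/\dot Y_i=2nY_i^{2n-1}$ and $\dot s/s=1/(2n(1+q))$. With this substitution, the factors of $\Phi$ other than the last form a homogeneous function of $Y_1,Y_2$ of degree
\[\vd+d+(4n-5+2\nu)\bar g=2nd.\]
Since $Y_1^{2nd}=(1+q)^d$, we obtain
\begin{equation}\label{eq:main-term}
[q^d]\,\Phi(w_1t,w_2t)=T_{d,g}\,(1+\zeta)^{m_1+d}\zeta^{m_2}
\bigg(\frac{4n^2\zeta^{\nu-1}}{(1+\zeta)(1-\zeta)^2}\bigg)^{\bar g}.
\end{equation}
Each $\zeta\ne\pm1$ arises from $2n$ ordered pairs, and $\Phi$ is symmetric. So the sum of \eqref{eq:main-term} over unordered pairs is $n$ times its sum over $\zeta$.

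\subsection{When $\sigma$ is symplectic}
Take $\Lambda$ to be the set of $2n$-th roots of unity. Then $P(Y)=Y^{2n}-1$ and $Y_w=wt$. Proposition \ref{prop:sum} and \eqref{eq:main-term} give the theorem for $\nu=0$.

\subsection{When $\sigma$ is symmetric}
Take $\Lambda$ to consist of the $2n$-th roots of unity and $\pm\tau$, for small $\tau\ne0$. Then
\[P(Y)=(Y^{2n}-1)(1-\tau^2Y^{-2}).\]
We let $\tau\to0$ in Proposition \ref{prop:sum}, taking limits of power series coefficientwise. If $w$ is a root of unity, then $Y_w\to wt$ by the implicit function theorem. The other two series are $Y_{\pm\tau}=\pm\tau Z$, where
\[(\tau^{2n}Z^{2n}-1)(1-Z^{-2})=q,\qquad Z(0)=1.\]
For the same reason, $Z\to(1+q)^{-1/2}$. Hence
\[Y_{\pm\tau}\to0,\qquad Y_{\pm\tau}/\dot Y_{\pm\tau}=Z/\dot Z\to-2(1+q).\]

In the limit, the admissible pairs of roots of unity contribute \eqref{eq:main-term}. The pair $\{\tau,-\tau\}$ is not admissible. There remain the $4n$ pairs $\{w,\pm\tau\}$ with $w^{2n}=1$, for which
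\[
\Phi(Y_w,Y_{\pm\tau})\to\delta_{m_2,0}\,(wt)^{m_1+d-3\bar g}\big(-4n(1+q)^2\big)^{\bar g}\Big(1-\frac{q}{2n(1+q)}\Big)^g.
\]
When $m_2=0$ we have $m_1+d-3\bar g=2n(d-2\bar g)$, so this limit is $\delta_{m_2,0}(-4n)^{\bar g}\Theta$. Together these pairs contribute $4cn\,T_{d,g}(-4n)^{\bar g}\delta_{m_2,0}$, which is the remaining term of Theorem \ref{thm:VI}. \qed

\end{document}
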